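\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainth}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lct}{lct}
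\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\newcommand{\nvol}{\widehat{\vol}}

\begin{document}

\title{Discreteness of Normalized Volumes Across Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a fixed dimension, the volume densities of klt singularities accumulate only at zero, by a theorem of Xu and Zhuang. We let the dimension vary. For K-semistable cones that are complete intersections, or that have bounded embedding codimension, we prove that the densities above any positive threshold form a well-ordered set. Its accumulation points have the form $\alpha e^{-\beta}$ with $\alpha,\beta>0$ algebraic. They are therefore transcendental, and every density is isolated.
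\end{abstract}

\maketitle

\section{Introduction}

Let $x\in X$ be a complex klt singularity of dimension $n$. Li \cite{Li} attached to each real valuation $v$ centered at $x$ its normalized volume $\nvol(v)=A_X(v)^n\vol(v)$. The \emph{volume density} of the singularity is
\[
\theta(X)=\theta(x,X)\coloneqq n^{-n}\inf_v\nvol(v)\ \in\ (0,1].
\]
Blum \cite{Blum} proved that the infimum is attained. We now know that the minimizer is unique up to scaling and degenerates $X$ to a K-semistable Fano cone of the same density \cite{LX,Xu,XZuniq,XZstable}. It follows that $\theta(X)$ is an algebraic number. For a Ricci-flat K\"ahler cone, it is the volume of the link divided by that of the round sphere.

One would like to know which numbers occur. In a fixed dimension the basic result is the following; see \cite{HLQ} for an extension to pairs with varying coefficients.

\begin{theorem}[\cite{XZbound}]\label{t:XZ}
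For fixed $n$ and $\epsilon>0$, only finitely many numbers $\geq\epsilon$ are densities of $n$-dimensional klt singularities.
\end{theorem}

Since $\theta(X\times\Af^1)=\theta(X)$, these sets increase with $n$, and it is natural to study their union. The ordinary double point conjecture of Spotti and Sun \cite{SS}, established in \cite{ODP}, describes the top of the union: a singular point has density at most $2(1-1/n)^n$, the density of the quadric cone. These values increase to $2/e$, so Theorem \ref{t:XZ} fails when $n$ varies. However, the limit is approached from below, and it is not itself a density because it is transcendental. We show that these two features persist down to any positive threshold.

The \emph{embedding codimension} of $x\in X$ is $\dim\fm_x/\fm_x^2-\dim X$.

\begin{mainth}
Fix $\epsilon>0$ and an integer $c\geq0$. Let $\Theta$ be the set of densities $\geq\epsilon$ of K-semistable Fano cones, of all dimensions, that are complete intersections or have embedding codimension at most $c$.
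\begin{enumerate}
\item The set $\Theta$ is well ordered.
\item Every accumulation point of $\Theta$ equals $\alpha e^{-\beta}$ for some positive algebraic numbers $\alpha$ and $\beta$. In particular, it is transcendental.
\item Every element of $\Theta$ is isolated in $\Theta$.
\end{enumerate}
\end{mainth}

Thus each of these densities has a gap on both sides whose width does not depend on the dimension. The theorem is a combination of two results. Write $\cP_D$ for the class of Gorenstein klt singularities $0\in X\subset\Af^N$ whose ideal is generated at the origin by at most $D$ polynomials of degree at most $D$. There is no bound on $N$.

\begin{theorem}\label{t:equations}
Given $\epsilon>0$ and $c$, there is an integer $D$ with the following property. If $X$ is a cone as in the Main Theorem with $\theta(X)\geq\epsilon$, then the index-one cover of $X$ belongs to $\cP_D$.
\end{theorem}

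\begin{theorem}\label{t:degree}
Every sequence in $\cP_D$ has a subsequence $(X_i)$ for which one of the following holds.
\begin{enumerate}
\item The numbers $\theta(X_i)$ are all equal.
\item There are positive algebraic numbers $\alpha,\beta$ such that $\theta(X_i)<\alpha e^{-\beta}$ for all $i$ and $\theta(X_i)\to\alpha e^{-\beta}$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:degree} assumes neither a cone structure nor stability, and its proof gives a formula for the limit. For example, the densities of the hypersurfaces $xy^2=z_1^4+\dots+z_N^4$ converge to $(1+\sqrt2)\,e^{-1-\sqrt2}$. We also obtain a statement about Sasaki--Einstein manifolds.

\begin{corollary}\label{c:SE}
Given $\epsilon>0$ and $c$, there is an integer $n_0$ with the following property. Let $M$ be a compact simply connected Sasaki--Einstein manifold of dimension $2n-1$, where $n\geq n_0$. If the volume of $M$ is at least $\epsilon$ times that of the round sphere, and its cone has embedding codimension at most $c$, then the cone is a weighted homogeneous complete intersection.
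\end{corollary}

We do not prove the Main Theorem for all klt singularities. It applies to a general singularity only when the K-semistable degeneration satisfies the hypothesis. The unrestricted statement would follow if every K-semistable cone of density at least $\epsilon$ had a quasi-\'etale Galois cover with embedding codimension bounded in terms of $\epsilon$. We leave that question open.

\medskip
\noindent{\bf Sketch of the proof of the main theorem.}
We replace the normalized volume by the function $\vol(v)\exp(A_X(v)-n)$, whose infimum is also $\theta(X)$. This is the local case of the weighted volume of Sun and Zhang \cite{SZ}, and estimates for it tend to be independent of $n$. Using it, we prove an Izumi-type bound for the minimizer that depends only on the multiplicity and the density. On a K-semistable cone this bounds the weights of the generators, and then the degrees of the relations. This gives Theorem \ref{t:equations}.

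For Theorem \ref{t:degree} we use Ananyan and Hochster's work on Stillman's conjecture \cite{AH}. After passing to a subsequence, we can write $X_i=g_i^{-1}(Z_i)$. Here $Z_i$ lies in a fixed affine space with coordinates $y_1,\dots,y_m$, and $g_i$ is given by forms of fixed degrees $d_1,\dots,d_m$ whose strength tends to infinity. We show that the densities converge to
\[
L(Z)=\prod_{j=1}^m d_je^{1-d_j}\cdot\min\bigl\{\vol(u)\exp(A_Z(u)-\dim Z)\ \big|\ u(y_j)\geq d_j\text{ for all }j\bigr\},
\]
where $Z$ is a generic limit of the $Z_i$. The minimum exists by Blum's method, and a minimizer gives the upper bound $\theta(X_i)\leq L(Z)$. The Lagrange multipliers of the constraints define a boundary on $Z$, and this boundary gives the matching lower bound. The stable degeneration of the resulting pair shows that $L(Z)=\alpha e^{-\beta}$ with $\alpha$ and $\beta\geq 0$ algebraic. If $\beta=0$, the two bounds already agree for large $i$.

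Erman, Sam and Snowden \cite{ESSgen} used Draisma's Noetherianity theorem \cite{Dra} to bound semicontinuous invariants of ideals independently of the number of variables. The absence of decreasing sequences in Theorem \ref{t:degree} is in that spirit, and our deduction of Corollary \ref{c:SE} follows their approach to Hartshorne's conjecture \cite{ESSHart}. A constrained volume minimizer is realized as the minimizer of a pair, for a different purpose, in \cite{Compl}.

\medskip
\noindent{\bf Structure of the Paper:}
Section \ref{s:prelim} recalls the results we use. Section \ref{s:ops} proves a few inequalities for valuations, and Section \ref{s:equations} applies them to prove Theorem \ref{t:equations}. Section \ref{s:constrained} studies the minimization problem that defines $L(Z)$. Section \ref{s:pullback} compares $L(Z)$ with the density of $g^{-1}(Z)$. The remaining statements above are proved in Section \ref{s:main}, and Section \ref{s:examples} computes some limits.

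\section{Preliminaries}\label{s:prelim}

\noindent{\bf Conventions:} We work over $\CC$. A singularity $x\in X$ is the germ of a normal variety of dimension $n\geq1$ at a closed point, with local ring $(R,\fm)$. A boundary $\Delta$ is an effective $\RR$-Cartier divisor. We write $\mult$ for Hilbert--Samuel multiplicity and reserve $e$ for the base of the natural logarithm.

\subsection{Valuations and Densities}
Let $x\in X$ be klt. We denote by $\Val^*_{X,x}$ the set of real valuations centered at $x$ with finite log discrepancy $A_X$. For such a valuation $v$, set
\[
\fa_\lambda(v)=\{f\in R\mid v(f)\geq\lambda\},\qquad \vol(v)=\lim_{\lambda\to\infty}\frac{\length(R/\fa_\lambda(v))}{\lambda^n/n!}>0.
\]
By Li's Izumi inequality \cite{Li}, $v$ extends by continuity to a valuation of the completion $\widehat R$, with the same colengths. We write $w\geq u$ if $w(f)\geq u(f)$ for all $f\in R$.

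For any boundary $\Delta$ we put $A_{X,\Delta}(v)=A_X(v)-v(\Delta)$ and
\[
G_{X,\Delta}(v)\coloneqq\vol(v)\exp\bigl(A_{X,\Delta}(v)-n\bigr).
\]
If $A>0$, the function $t^{-n}\exp(tA-n)$ has minimum $(A/n)^n$, attained at $t=n/A$. So for a klt pair,
\[
\theta(X,\Delta)\coloneqq n^{-n}\inf_v\nvol_{X,\Delta}(v)=\inf_vG_{X,\Delta}(v).
\]
The minimizers of $G_{X,\Delta}$ are the minimizers of $\nvol_{X,\Delta}$ scaled to have $A_{X,\Delta}=n$. We set $\theta(X,\Delta)=0$ if the pair is not klt at $x$, and we omit $\Delta$ when it is zero.

Let $\fa_\bullet$ be a graded sequence of $\fm$-primary ideals with finite log canonical threshold. By \cite[Theorem A]{JM} and \cite[Theorem B.1]{Blum}, there is $v\in\Val^*_{X,x}$ with
\begin{equation}\label{e:compute}
A_X(v)=\lct(\fa_\bullet)\quad\text{and}\quad\fa_p\subseteq\fa_p(v)\text{ for all }p.
\end{equation}
In particular,
\begin{equation}\label{e:ideal}
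\theta(X)\leq\mult(\fa_\bullet)\exp\bigl(\lct(\fa_\bullet)-n\bigr).
\end{equation}

\subsection{Fano Cones and Stable Degeneration}
A \emph{log Fano cone} is an affine klt pair $(X,\Delta)$ with an effective action of a torus, together with a fixed point $x$ that lies in every orbit closure. The coordinate ring is graded by the character lattice $M$. The \emph{Reeb cone} consists of those $\eta\in\operatorname{Hom}(M,\RR)$ that are positive on all nonzero characters in the ring. Each such $\eta$ defines a valuation $\wt_\eta$. The function $\eta\mapsto A_X(\wt_\eta)$ is linear and defined over $\QQ$. If $X$ is Gorenstein, it is the weight of a homogeneous generator of $\omega_X$.

The triple $(X,\Delta,\xi)$ is \emph{K-semistable} if and only if $\wt_\xi$ minimizes the normalized volume. We always scale $\xi$ so that $A_{X,\Delta}(\wt_\xi)=n$, and we say \emph{Fano cone} when $\Delta=0$. For all of this, see \cite{LX}.

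\begin{theorem}\label{t:known}
Let $x\in(X,\Delta)$ be klt. In (2)--(4), assume that the boundaries have rational coefficients.
\begin{enumerate}
\item The function $G_{X,\Delta}$ has a unique minimizer $v$. It is quasimonomial, and $\gr_vR$ is finitely generated. The induced degeneration $(X_0,\Delta_0,\xi)$, where $X_0=\Spec\gr_vR$, is a K-semistable log Fano cone. The valuations $\wt_\xi$ and $v$ have the same volume and log discrepancy.
\item If $y\in(Y,\Delta_Y)\to x\in(X,\Delta)$ is a finite crepant Galois morphism of degree $r$ and $y$ is the only preimage of $x$, then $\theta(Y,\Delta_Y)=r\,\theta(X,\Delta)$.
\item We have $\theta(X,\Delta)\leq1$.
\item In a $\QQ$-Gorenstein flat family of klt singularities over a normal variety, $\theta$ is lower semicontinuous and constructible.
\end{enumerate}
\end{theorem}

Part (1) combines \cite{Blum,LX,Xu,XZuniq,XZstable}; see \cite[Section 2]{ZhuII} for real coefficients. Part (2) is proved in \cite{XZuniq}, part (3) in \cite{LiuXu}, and part (4) in \cite{BL,Xu}.

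\begin{lemma}\label{l:conevol}
Let $X$ be a Fano cone. Let $x_1,\dots,x_N$ be homogeneous generators of its maximal ideal, with characters $\chi_1,\dots,\chi_N$. There are integers $m_J\geq0$, indexed by the subsets $J$ of size $n$ for which $(x_j)_{j\in J}$ is algebraically independent, such that
\[
\vol(\wt_\eta)=\sum_Jm_J\prod_{j\in J}\langle\chi_j,\eta\rangle^{-1}\qquad\text{and}\qquad\sum_Jm_J=\mult_xX.
\]
Consequently $\log\vol(\wt_\eta)$ has positive definite Hessian on the Reeb cone.
\end{lemma}

\begin{proof}
Write the coordinate ring as $S/I$ with $S=\CC[x_1,\dots,x_N]$. Define the initial term of a polynomial by first taking the terms of lowest ordinary degree and then using the lexicographic order. The pieces of the $M$-grading are finite dimensional, so $S/\init(I)$ and $S/I$ have the same $M$-graded Hilbert function. Also, $\init(I)$ is an initial ideal of the ideal of the tangent cone, so it has dimension $n$ and degree $\mult_xX$.

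Let $m_J$ be the multiplicity of $S/\init(I)$ along the coordinate subspace with coordinates $(x_j)_{j\in J}$. If $m_J>0$, no monomial in these variables lies in $\init(I)$, so they are algebraically independent on $X$. Counting standard monomials gives the two formulas.

Every homogeneous function is algebraic over $\CC(x_j: j\in J)$, so the characters $\chi_j$ with $j\in J$ span $M_\RR$. Hence the logarithm of each nonzero summand has positive definite Hessian. This property is preserved under sums.
\end{proof}

The next lemma is a variant of the algebraicity argument of Martelli, Sparks and Yau \cite{MSY}.

\begin{lemma}\label{l:algebraic}
Let $(X,\Delta)$ be klt, where $\Delta=\sum_jc_j\Div(y_j)$ with $c_j>0$ real and $0\neq y_j\in\fm$. Let $v$ minimize $G_{X,\Delta}$. If every $v(y_j)$ is rational, then $\vol(v)$ and $A_X(v)$ are algebraic numbers. In particular, taking $\Delta=0$, the density $\theta(X)$ is algebraic.
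\end{lemma}

\begin{proof}
Take the degeneration of Theorem \ref{t:known}(1). Its boundary is $\Delta_0=\sum c_j\Div(\init_vy_j)$. Let $\chi_j$ be the character of $\init_vy_j$. The vector $\xi$ minimizes
\[
\log\vol(\wt_\eta)+A_{X_0}(\wt_\eta)-\sum_jc_j\langle\chi_j,\eta\rangle.
\]
So it is a critical point of $\log\vol(\wt_\eta)+A_{X_0}(\wt_\eta)$ on the affine subspace $\{\langle\chi_j,\eta\rangle=v(y_j)\text{ for all }j\}$, which is defined over $\QQ$. By Lemma \ref{l:conevol}, the critical point equations are rational over $\QQ$ and $\xi$ is a nondegenerate solution. Thus $\xi$ has algebraic coordinates. Finally, $\vol(v)=\vol(\wt_\xi)$ and $A_X(v)=A_{X_0}(\wt_\xi)$.
\end{proof}

\subsection{Strength}
The \emph{strength} of a form $g$ of positive degree is the least $s$ such that $g=p_1q_1+\dots+p_sq_s$ with $p_k,q_k$ forms of positive degree. The zero form has strength $0$, and a nonzero linear form has infinite strength. The \emph{collective strength} of a tuple of forms is the least strength of a nontrivial linear combination of members of equal degree.

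\begin{theorem}[\cite{AH}]\label{t:AH}
Given $m$ and $D$, there is an integer $s$ such that any $m$ forms of degree at most $D$ with collective strength at least $s$, in any number of variables, are a regular sequence.
\end{theorem}

If $g=(g_1,\dots,g_m)$ is a regular sequence of forms on $\Af^N$, then $\CC[x_1,\dots,x_N]$ is free over $\CC[g_1,\dots,g_m]$. So $g\colon\Af^N\to\Af^m$ is flat and surjective. We also need the following universality property, due to Kazhdan and Ziegler \cite{KZ}. We include its short deduction from Theorem \ref{t:AH}.

\begin{lemma}\label{l:universal}
Fix forms $h_1,\dots,h_m$ on $\Af^{N'}$. If $g_1,\dots,g_m$ are forms of the same degrees on $\Af^N$ whose collective strength is large enough, independently of $N$, then $g\circ\phi=h$ for some linear map $\phi\colon\Af^{N'}\to\Af^N$.
\end{lemma}

\begin{proof}
For vectors $p_1,\dots,p_{N'}\in\Af^N$, expand $g_j(\sum_at_ap_a)=\sum_\gamma G_{j\gamma}(p_1,\dots,p_{N'})\,t^\gamma$. If $g_j$ has degree $d$, then $G_{j\gamma}$ restricts to $\binom{d}{\gamma}s^\gamma g_j(p)$ on the subspace $p_a=s_ap$. For general scalars $s_a$, a given nontrivial combination of the $G_{j\gamma}$ of equal degree therefore restricts to a nontrivial combination of the $g_j$.

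Strength does not increase under restriction, so the collective strength of the $G_{j\gamma}$ is at least that of the $g_j$. By Theorem \ref{t:AH} the $G_{j\gamma}$ are a regular sequence, and so they take any prescribed values.
\end{proof}

\section{Inequalities for Valuations}\label{s:ops}

Throughout this section $x\in X$ is klt. The first lemma restates two convexity theorems.

\begin{lemma}\label{l:sum}
Let $u_0,u_1\in\Val^*_{X,x}$ and $0<t<1$. There is $w\in\Val^*_{X,x}$ with
\[
w\geq(1-t)u_0+tu_1,\quad A_X(w)\leq(1-t)A_X(u_0)+tA_X(u_1),\quad\vol(w)\leq\vol(u_0)^{1-t}\vol(u_1)^t.
\]
\end{lemma}

\begin{proof}
Set $\fc_p=\sum_{i=0}^p\fa_i((1-t)u_0)\cap\fa_{p-i}(tu_1)$. By \cite[Theorem 3.11]{XZuniq}, $\lct(\fc_\bullet)$ is at most the sum of the thresholds of the two graded sequences. This sum is at most $(1-t)A_X(u_0)+tA_X(u_1)$. Let $w$ be given by \eqref{e:compute} for $\fc_\bullet$. For $f\in R$ and $k\geq1$ we get $w(f^k)\geq k\bigl((1-t)u_0(f)+tu_1(f)\bigr)-2$. This proves the first two inequalities.

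It follows that $\fa_\lambda(w)$ contains $\sum_{(1-t)a+tb=\lambda}\fa_a(u_0)\cap\fa_b(u_1)$. Let $E(t)$ be the multiplicity of the latter filtration. The function $E^{-1/n}$ is concave on $[0,1]$ by \cite[Theorem 1.1]{BLQ}. Hence $\log E$ is convex, which gives the third inequality.
\end{proof}

\begin{lemma}\label{l:cut}
Let $u,w\in\Val^*_{X,x}$, and let $g$ be a nonzero element of the maximal ideal of $\widehat R$.
\begin{enumerate}
\item If $w\geq u$, then $w(g)\vol(w)\leq u(g)\vol(u)$.
\item If $w(\fm)\geq1$, then $w(g)\vol(w)\leq\mult(\widehat R/(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_w(\lambda)$ and $\bar h_w(\lambda)$ be the colengths in $\widehat R$ of $\fa_\lambda(w)$ and $\fa_\lambda(w)+(g)$. Multiplication by $g$ shows that $\bar h_w(\lambda)=h_w(\lambda)-h_w(\lambda-w(g))$. Therefore
\[
\lim_{\Lambda\to\infty}\frac{n!}{\Lambda^n}\int_0^\Lambda\bar h_w(\lambda)\,d\lambda=w(g)\vol(w).
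\]
In case (1) we have $\bar h_w\leq\bar h_u$. In case (2), $\bar h_w(\lambda)$ is at most the colength of $\fm^{\lceil\lambda\rceil}+(g)$.
\end{proof}

The next statement is a valuative form of the Lichnerowicz bound \cite{GMSY}. We do not assume in advance that the pair is klt.

\begin{lemma}\label{l:lich}
Let $\Delta$ be a boundary, and suppose that $u\in\Val^*_{X,x}$ minimizes $G_{X,\Delta}$. Then $(X,\Delta)$ is klt at $x$. Moreover, if $0\neq g\in\fm$ and $\Delta\geq a\Div(g)$ with $a\geq0$, then $(1-a)u(g)\geq1$.
\end{lemma}

\begin{proof}
Let $\nu\in\Val^*_{X,x}$, $0\neq g\in\fm$ and $t>0$. Lemma \ref{l:sum}, applied to the midpoint of $2u$ and $2t\nu$, gives $w\geq u+t\nu$ with $A_X(w)\leq A_X(u)+tA_X(\nu)$. Since $\Delta$ is effective, the same inequality holds for $A_{X,\Delta}$. By Lemma \ref{l:cut}(1),
\[
1\leq\frac{G_{X,\Delta}(w)}{G_{X,\Delta}(u)}\leq\frac{u(g)}{u(g)+t\nu(g)}\exp\bigl(tA_{X,\Delta}(\nu)\bigr).
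\]
Letting $t\to0$, we find
\begin{equation}\label{e:lich}
A_{X,\Delta}(\nu)\geq\nu(g)/u(g).
\end{equation}

Now let $E$ be a prime divisor over $X$ whose center contains $x$ but is not equal to it. On a log resolution of $\Delta$, $g$ and $\fm$ that contains $E$, this divisor meets a divisor lying over $x$. Apply \eqref{e:lich} to monomial valuations at the intersection and let the second weight tend to zero. Thus \eqref{e:lich} also holds for $\nu=\ord_E$.

Choosing $g$ to vanish on the center shows that the pair is klt. If $E$ is a component of $\Div(g)$, then $A_{X,\Delta}(\ord_E)\leq(1-a)\ord_E(g)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{l:product}
Let $(X,\Delta)$ be klt and $0\leq a<1$. Then
\[
\theta\bigl(X\times\Af^1,\ \Delta\times\Af^1+a(X\times\{0\})\bigr)=(1-a)\,\theta(X,\Delta).
\]
\end{lemma}

\begin{proof}
This is well known. By uniqueness, the minimizer on the product is invariant under scaling the coordinate $t$ of $\Af^1$. So it has the form $\sum f_kt^k\mapsto\min_k(u(f_k)+k\lambda)$, with $u$ quasimonomial and $\lambda>0$. On any valuation of this form, $G$ takes the value $G_{X,\Delta}(u)\,\lambda^{-1}\exp((1-a)\lambda-1)$. Now minimize over $u$ and $\lambda$.
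\end{proof}

\section{Equations of K-semistable Cones}\label{s:equations}

\subsection{Multiplicities}
For a klt singularity, set $\kappa\coloneqq n-\lct(\fm)$. Inequality \eqref{e:ideal}, applied to the powers of $\fm$, reads
\begin{equation}\label{e:kappa}
\theta(X)\leq\mult_xX\cdot e^{-\kappa}.
\end{equation}
We use Skoda's theorem in the following form \cite[9.6.39]{Laz}. If $\fq$ is a reduction of $\fm$ generated by $n$ elements, then $\cJ(\fm^{n-1+k})\subseteq\fq^k$ for $k\geq1$. In particular $\kappa\geq0$.

The proof of (1) below follows Huneke and Watanabe \cite{HW}. The estimate in (2) is of the kind used by Liu \cite{Liu}.

\begin{lemma}\label{l:mult}
Let $x\in X$ be klt of embedding codimension $c$, with $\theta(X)\geq\epsilon$.
\begin{enumerate}
\item The multiplicity of $X$ is bounded in terms of $c$ and $\epsilon$.
\item If $X$ is a complete intersection, then $\epsilon\leq(2/e)^c$.
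\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k>\kappa$ is an integer, then $\fm^k\subseteq\cJ(\fm^n)\subseteq\fq$. The ring $R$ is Cohen--Macaulay and $R/\fq$ has embedding dimension $c$. Hence $\mult_xX=\length(R/\fq)\leq(\kappa+1)^c$. By \eqref{e:kappa} we have $\epsilon\leq(\kappa+1)^ce^{-\kappa}$. This bounds $\kappa$, and so it bounds the multiplicity.

(2) Write $X$ as $f_1=\dots=f_c=0$ in a smooth germ of dimension $n+c$, with each $f_j$ of order at least two. Deform it to $X_t=\{f_j+tq_j=0\}$, where the $q_j$ are general quadrics. For general $t$, the singularity $X_t$ is klt of multiplicity $2^c$. By inversion of adjunction, its maximal ideal has threshold at most $(n+c)-2c$. Theorem \ref{t:known}(4) and \eqref{e:kappa} give $\theta(X)\leq\theta(X_t)\leq2^ce^{-c}$.
\end{proof}

\subsection{An Izumi-Type Bound Independent of the Dimension}

\begin{proposition}\label{p:izumi}
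Let $x\in X$ be klt of multiplicity $\mu$, with $\theta(X)\geq\epsilon$, and let $v$ minimize $G_X$. There is a constant $W=W(\mu,\epsilon)$ such that
\[
1\leq v(f)\leq W\qquad\text{for all }f\in\fm\setminus\fm^2.
\]
\end{proposition}

\begin{proof}
The lower bound is Lemma \ref{l:lich} with $a=0$. So $v$ belongs to
\[
\Omega\coloneqq\{w\in\Val^*_{X,x}\mid w(\fm)\geq1,\ A_X(w)\leq n+1\}.
\]
Every $w\in\Omega$ has $\vol(w)\geq\epsilon/e$, because $G_X(w)\geq\epsilon$.

Let $t_1,\dots,t_n$ generate a reduction of $\fm$, and set $P=\CC[[t_1,\dots,t_n]]$. Then $\widehat R$ is a free $P$-module of rank $\mu$. For a nonzero nonunit $a\in P$ we have $\mult(\widehat R/(a))=\mu\ord(a)$, where $\ord$ is the order in $P$. Lemma \ref{l:cut}(2) now gives
\begin{equation}\label{e:base}
\ord(a)\leq w(a)\leq C\ord(a)\qquad\text{for all }a\in P,\ w\in\Omega,
\end{equation}
where $C=e\mu/\epsilon$.

Fix $f\in\fm\setminus\fm^2$. By Skoda's theorem, $f\notin\cJ(\fm^{n+1})$. So there is a divisorial valuation $u$ with $u(\fm)=1$ and $u(f)+A_X(u)\leq n+1$. Then $u\in\Omega$. Since $A_X(u)\geq\lct(\fm)$, inequality \eqref{e:kappa} gives
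\[
u(f)\leq\kappa+1\leq b\coloneqq1+\log(\mu/\epsilon).
\]
By Lemma \ref{l:sum}, there is $w\in\Omega$ with $w\geq(u+v)/2$.

Let $\sum_{k=0}^\mu a_kT^k$ be the characteristic polynomial of $f$ over $P$, so that $a_\mu=1$. Define
\[
q_k=\sum_{j\geq k}a_jf^{j-k},\qquad\sigma_k=\min\{v(f),\ord(a_0),\dots,\ord(a_{k-1})\}
\]
for $0\leq k\leq\mu+1$. Thus $\sigma_0=v(f)$ and $\sigma_{\mu+1}=0$. For $k\leq\mu$, the identity $f^kq_k=-\sum_{j<k}a_jf^j$ shows that $u(q_k)\geq\sigma_k-\mu b$. Since $a_k=q_k-fq_{k+1}$, we get from \eqref{e:base} that
\[
C\ord(a_k)\geq w(a_k)\geq\tfrac12\min\{u(q_k),v(f)\}\geq\tfrac12(\sigma_k-\mu b).
\]
Hence $\sigma_k\leq2C\sigma_{k+1}+\mu b$. Descending induction on $k$ gives $v(f)=\sigma_0\leq\mu b\,(2C)^{\mu+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:equations}}
By Lemma \ref{l:mult}, the multiplicity of $X$ is bounded. Let $Y\to X$ be the index-one cover, and let $r$ be its degree. By Theorem \ref{t:known}(2) and (3), we have $\theta(Y)=r\theta(X)$ and $r\leq1/\epsilon$. Also $\mult Y\leq r\mult X$. The torus action lifts to $Y$ after an isogeny. The lift of $\wt_\xi$ has the same log discrepancy and $r$ times the volume, so it is a minimizer. We may therefore assume that $X$ is a Gorenstein K-semistable cone of bounded multiplicity $\mu$. Its embedding codimension, which we again call $c$, is less than $\mu$ because $X$ is Cohen--Macaulay.

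Let $x_1,\dots,x_N$, with $N=n+c$, be minimal homogeneous generators, and let $w_1\leq\dots\leq w_N$ be their $\xi$-weights. Proposition \ref{p:izumi} gives $1\leq w_j\leq W$. By Lemma \ref{l:conevol},
\[
\epsilon\leq\theta(X)=\vol(\wt_\xi)\leq\frac{\mu}{w_1\cdots w_n}.
\]
Since $\sum_{j\leq n}(w_j-1)\leq w_1\cdots w_n$, it follows that
\[
\sigma\coloneqq\sum_{j=1}^Nw_j-n\leq\frac\mu\epsilon+cW.
\]

There is nothing to prove if $c=0$. Otherwise, let $F_\bullet$ be the minimal graded free resolution of the coordinate ring over $S=\CC[x_1,\dots,x_N]$. The generator of $\omega_X$ has weight $n$, so $F_c=S(-\sigma)$. By the self-duality of $F_\bullet$, the generators of $F_1$ have weight at most $\sigma$. Every variable has weight at least one, so the minimal equations have ordinary degree at most $\sigma$.

The number of minimal equations is the dimension of the Koszul homology $H_1(x_1,\dots,x_N;R)$. A minimal reduction $\fq$ of $\fm$ is generated by a regular sequence that is part of a minimal generating set of $\fm$. So this group is the first Koszul homology of $c$ elements on $R/\fq$, and its dimension is at most $c\mu$. \qed

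\section{Minimizers with Prescribed Weights}\label{s:constrained}

Fix positive integers $d_1,\dots,d_m$ and a klt singularity $0\in Z\subset\Af^m$. Let $y_1,\dots,y_m$ be the coordinate functions, and let $J$ be the set of indices $j$ such that $y_j\neq0$ in $\cO_{Z,0}$. Call $u\in\Val^*_{Z,0}$ \emph{admissible} if $u(y_j)\geq d_j$ for all $j\in J$. Define
\[
L(Z)\coloneqq\prod_{j=1}^md_je^{1-d_j}\cdot\inf\{G_Z(u)\mid u\text{ admissible}\}.
\]
Let $B$ be the set of $c\in\RR^m$ such that $0\leq c_j\leq1-1/d_j$ for $j\in J$ and $c_j=0$ for $j\notin J$. For $c\in B$, put
\[
\Delta_c=\sum_{j\in J}c_j\Div(y_j),\qquad\beta_j(c)=(1-c_j)d_j-1\geq0.
\]

\begin{lemma}\label{l:exist}
The infimum defining $L(Z)$ is attained.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{Blum}. Let $n=\dim Z$, and let $(u_k)$ be a minimizing sequence. Admissibility gives $u_k(\fm)\geq1$, so $\vol(u_k)\leq\mult_0Z$. Since $\vol(u_k)\geq n^n\theta(Z)/A_Z(u_k)^n$ and $G_Z(u_k)$ is bounded, $A_Z(u_k)$ is bounded as well. After passing to a subsequence, $A_Z(u_k)\to A$ and $\vol(u_k)\to V$.

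Under these bounds, Blum's uniform approximation result \cite[Proposition 3.7]{Blum} provides numbers $\delta_p\to0$ such that $\mult(\fa_p(u_k))\leq(\vol(u_k)+\delta_p)p^n$ for all $p$ and $k$. Consider the following conditions on a sequence of ideals with $\fm^p\subseteq\fa_p\subseteq\fm$:
\[
\fa_p\fa_q\subseteq\fa_{p+q},\qquad y_j\in\fa_{d_j},\qquad\mult(\fa_p)\leq\bigl(V+\delta_p+\tfrac1p\bigr)p^n,\qquad p\lct(\fa_p)\leq A+\tfrac1p.
\]
Each is a constructible condition on finitely many of the ideals, by \cite[Appendix A]{Blum} and Noetherian induction. Any finite number of them are satisfied by $\fa_\bullet(u_k)$ for large $k$. As $\CC$ is uncountable, they can all be satisfied at once \cite[Lemma 5.1]{Blum}.

Let $u$ be the valuation given by \eqref{e:compute} for such a sequence. It is admissible, with $A_Z(u)\leq A$ and $\vol(u)\leq V$.
\end{proof}

\begin{proposition}\label{p:dual}
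We have
\begin{equation}\label{e:dual}
L(Z)=\sup_{c\in B\cap\QQ^m}\ \theta(Z,\Delta_c)\prod_{j=1}^md_je^{-\beta_j(c)}.
\end{equation}
Moreover, there is $c^*\in B$ such that
\[
\alpha\coloneqq\theta(Z,\Delta_{c^*})\prod_jd_j\qquad\text{and}\qquad\beta\coloneqq\sum_j\beta_j(c^*)
\]
are algebraic numbers, $\alpha>0$, and $L(Z)=\alpha e^{-\beta}$.
\end{proposition}

\begin{proof}
If $u$ is admissible and $c\in B$, then $\theta(Z,\Delta_c)\leq G_{Z,\Delta_c}(u)\leq G_Z(u)\exp(-\sum c_jd_j)$. So $L(Z)$ is at least the supremum in \eqref{e:dual}.

For $b\in\RR^J$, let
\[
\psi(b)=\inf\{\log G_Z(w)\mid w\in\Val^*_{Z,0},\ w(y_j)\geq b_j\text{ for all }j\in J\}.
\]
This function is finite and nondecreasing in each variable, and it is convex by Lemma \ref{l:sum}. So it has a subgradient $c^*\in\RR^J_{\geq0}$ at $d=(d_j)_{j\in J}$. Set $c^*_j=0$ for $j\notin J$ and $\Delta=\sum_{j\in J}c^*_j\Div(y_j)$. For every $w\in\Val^*_{Z,0}$,
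\[
\log G_{Z,\Delta}(w)\geq\psi\bigl((w(y_j))_j\bigr)-\sum_{j\in J}c_j^*w(y_j)\geq\psi(d)-\sum_{j\in J}c_j^*d_j.
\]

Let $u$ be the minimizer of Lemma \ref{l:exist}. Then $\log G_{Z,\Delta}(u)=\psi(d)-\sum c_j^*u(y_j)$, and $u(y_j)\geq d_j$. Comparing with the inequality above, we see that $u$ minimizes $G_{Z,\Delta}$, and that $u(y_j)=d_j$ whenever $c^*_j>0$. By Lemma \ref{l:lich}, the pair $(Z,\Delta)$ is klt, and $(1-c_j^*)d_j\geq1$ whenever $c_j^*>0$. Thus $c^*\in B$, and
\[
L(Z)=e^{\psi(d)}\prod_jd_je^{1-d_j}=\theta(Z,\Delta)\prod_jd_je^{-\beta_j(c^*)}=\alpha e^{-\beta}.
\]
Lowering a boundary does not lower the density. Approximating $c^*$ from below by rational points of $B$ therefore proves \eqref{e:dual}.

Since $u$ minimizes $G_{Z,\Delta}$, we have $A_{Z,\Delta}(u)=\dim Z$. Hence $\theta(Z,\Delta)=\vol(u)$ and $\sum c^*_jd_j=A_Z(u)-\dim Z$. Both numbers are algebraic by Lemma \ref{l:algebraic}, and so are $\alpha$ and $\beta$.
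\end{proof}

\begin{remark}\label{r:qm}
The proof shows that the minimizer in Lemma \ref{l:exist} is the minimizer of a klt pair. In particular, it is quasimonomial.
\end{remark}

\section{Pulling Back by Forms of High Strength}\label{s:pullback}

We keep the notation of Section \ref{s:constrained} and assume in addition that $Z$ is Gorenstein. Let $g=(g_1,\dots,g_m)$ be a regular sequence of forms of degrees $d_1,\dots,d_m$ on $\Af^N$. Assume that the scheme $X=g^{-1}(Z)$ is klt at the origin. Its dimension is $n=\dim Z+N-m$.

\subsection{The Upper Bound}

\begin{proposition}\label{p:upper}
We have $\theta(X)\leq L(Z)$.
\end{proposition}

\begin{proof}
Let $u$ be the minimizer of Lemma \ref{l:exist}, which is quasimonomial by Remark \ref{r:qm}. Extend it to $Z\times\Af^N$ by setting $\tilde u(\sum f_\gamma x^\gamma)=\min_\gamma(u(f_\gamma)+|\gamma|)$. The log discrepancy of $\tilde u$ is $A_Z(u)+N$. We regard $X$ as the complete intersection of the divisors $H_j=\{y_j=g_j\}$ in $Z\times\Af^N$, and we set $\fb_p=\fa_p(\tilde u)\cO_X$.

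Let $s=\lct(\fb_p)$. Applying inversion of adjunction \cite{Kaw} $m$ times, we find that the pair $(Z\times\Af^N,\sum_jH_j+\fa_p(\tilde u)^s)$ is log canonical at the origin. Since $\tilde u(y_j-g_j)\geq d_j$, this gives $ps\leq A_Z(u)+N-\sum d_j$. Hence
\[
\lct(\fb_\bullet)\leq A_Z(u)+N-\sum_jd_j.
\]

Next, choose a homogeneous basis $(h_\gamma)$ of $\CC[x_1,\dots,x_N]$ over $\CC[g_1,\dots,g_m]$. It is also a basis of $\cO_{Z,0}[x]/(y_j-g_j)_j$ over $\cO_{Z,0}$. Therefore
\[
\length(\cO_{X,0}/\fb_p)\leq\sum_\gamma\length\bigl(\cO_{Z,0}/\fa_{p-\deg h_\gamma}(u)\bigr).
\]
The number of $h_\gamma$ of degree at most $\lambda$ is asymptotic to $d_1\cdots d_m\,\lambda^{N-m}/(N-m)!$. Summing, we obtain $\mult(\fb_\bullet)\leq d_1\cdots d_m\vol(u)$. Now \eqref{e:ideal} gives
\[
\theta(X)\leq d_1\cdots d_m\vol(u)\exp\Bigl(A_Z(u)-\dim Z+m-\sum_jd_j\Bigr)=L(Z).\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
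We degenerate $g$ to a tuple of Fermat forms and use their symmetries, in the manner of the proofs of K-stability for Fermat hypersurfaces (see \cite{Zhueq}).

\begin{proposition}\label{p:lower}
Fix an integer $K\geq\max_jd_j$. Suppose the collective strength of $g$ is large enough in terms of $K$ and $d_1,\dots,d_m$. Then for every $c\in B\cap\QQ^m$,
\[
\theta(X)\geq\theta(Z,\Delta_c)\prod_{j=1}^md_j\Bigl(1-\frac{\beta_j(c)}K\Bigr)^K.
\]
\end{proposition}

\begin{proof}
We may assume that $(Z,\Delta_c)$ is klt. On $\Af^{N'}$, where $N'=m(K+1)$, consider the forms $h_j=\sum_{k=0}^Kx_{jk}^{d_j}$. Set $X_h=h^{-1}(Z)$. The map $X_h\to Z$ is flat. Its central fiber is a product of Fermat cones, which is Gorenstein with rational singularities because $K+1>d_j$. So $X_h$ is Gorenstein with rational singularities at the origin \cite{Elk}, and hence klt.

\medskip
\noindent{\bf Claim 1:} $\theta(X)\geq\theta(X_h)$.

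By Lemma \ref{l:universal}, there is a linear map $\phi$ with $g\circ\phi=h$. Consider the morphism
\[
\Af^{N'}\times\Af^N\times\Af^1\to\Af^m\times\Af^1,\qquad(x',x,t)\mapsto\bigl(g(\phi(x')+tx),\,t\bigr).
\]
It is flat, because for each $t$ it is given by a regular sequence of forms. So the preimage of $Z\times\Af^1$ is a flat family over $\Af^1$, Gorenstein along the zero section. Its fiber is $X_h\times\Af^N$ for $t=0$, and it is isomorphic to $X\times\Af^{N'}$ for $t\neq0$. The claim follows from Theorem \ref{t:known}(4) and Lemma \ref{l:product}.

\medskip
Now put $b_j=1-1/d_j$ and
\[
Y=\Bigl\{(z,t)\in Z\times\Af^{N'}\ \Big|\ y_j(z)=\sum_{k=0}^Kt_{jk}\text{ for all }j\Bigr\},\qquad\Gamma=\sum_{j=1}^m\sum_{k=0}^Kb_j\Div(t_{jk}).
\]
The substitution $t_{jk}=x_{jk}^{d_j}$ defines a crepant Galois cover $X_h\to(Y,\Gamma)$. Thus $(Y,\Gamma)$ is klt, and Theorem \ref{t:known}(2) gives
\begin{equation}\label{e:cover}
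\theta(X_h)=\theta(Y,\Gamma)\prod_jd_j^{K+1}.
\end{equation}
Eliminating the variables $t_{j0}$ identifies $Y$ with $Z\times\Af^{mK}$. On this product, consider the boundary
\[
\Gamma'=\Delta_c\times\Af^{mK}+\sum_{j=1}^m\sum_{k=1}^Ka_j\Div(t_{jk}),\qquad a_j=b_j+\frac{b_j-c_j}{K}.
\]
Note that $1-a_j=d_j^{-1}(1-\beta_j(c)/K)>0$.

\medskip
\noindent{\bf Claim 2:} $\theta(Y,\Gamma)\geq\theta(Y,\Gamma')$.

Let $w$ minimize $G_{Y,\Gamma}$. For each $j$, the permutations of $t_{j0},\dots,t_{jK}$ preserve $(Y,\Gamma)$, so by uniqueness they preserve $w$. Hence $\tau_j=w(t_{jk})$ does not depend on $k$, and $w(y_j)\geq\tau_j$. Therefore
\[
w(\Gamma')\geq\sum_j(c_j+Ka_j)\tau_j=\sum_j(K+1)b_j\tau_j=w(\Gamma).
\]
It follows that $\theta(Y,\Gamma)=G_{Y,\Gamma}(w)\geq G_{Y,\Gamma'}(w)\geq\theta(Y,\Gamma')$, as claimed.

\medskip
Finally, Lemma \ref{l:product} gives $\theta(Y,\Gamma')=\theta(Z,\Delta_c)\prod_j(1-a_j)^K$. Combining this with \eqref{e:cover} and the two claims completes the proof.
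\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

We begin with the usual regularization of a sequence of polynomials; compare \cite{AH}.

\begin{lemma}\label{l:regularize}
Let $(X_i)$ be a sequence in $\cP_D$. After passing to a subsequence, there are integers $d_1,\dots,d_m$ such that $X_i=g_i^{-1}(Z_i)$ near the origin, where:
\begin{enumerate}
\item $g_i$ is a regular sequence of forms of degrees $d_1,\dots,d_m$, and its collective strength tends to infinity with $i$;
\item $Z_i\subset\Af^m$ is defined by $D$ polynomials of degree at most $D$, and it is Gorenstein and klt at the origin (possibly a point).
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all ways of choosing a subsequence and tuples $g_i$ of forms of fixed degrees at most $D$, such that the equations of $X_i$ lie in $\CC[g_i]$. One such choice is given by the homogeneous components of the equations. Let $m_d$ be the number of forms of degree $d$, and make a choice for which $(m_D,\dots,m_1)$ is lexicographically smallest.

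Suppose the collective strength were bounded along a subsequence. Then, on a further subsequence, we could discard a form of some fixed degree $d$ and add a fixed number of forms of lower degree. This contradicts minimality. So the collective strength tends to infinity, and (1) follows from Theorem \ref{t:AH}.

Write the equations as $F_i(g_i)$, where $F_i$ is a tuple of polynomials of degree at most $D$, and let $Z_i$ be defined by $F_i$. The map $X_i\to Z_i$ is flat. So $Z_i$ is normal and Gorenstein at the origin, and it has rational singularities there by Boutot's theorem \cite{Bou}. It is therefore klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degree}]
Apply Lemma \ref{l:regularize}. We may replace $X_i$ by $X_i\times\Af^1$ and add the new coordinate to $g_i$, so that $\dim Z_i\geq1$. This does not change the densities.

The equations $F_i$ of the $Z_i$ are points of a fixed finite-dimensional vector space. Choose a subsequence whose Zariski closure $T$ is minimal. Then $T$ is irreducible, and each dense open subset of $T$ contains $F_i$ for all large $i$. Let $(Z_s)_{s\in T}$ be the corresponding family. After shrinking $T$, we may assume that:
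\begin{itemize}
\item $T$ is smooth and the family is flat;
\item every $Z_s$ is Gorenstein and klt at the origin;
\item the set $J$ of coordinates that are nonzero in $\cO_{Z_s,0}$ does not depend on $s$.
\end{itemize}
In particular, the set $B$ does not depend on $s$.

Fix $c\in B\cap\QQ^m$. The locus where $(Z_s,\Delta_c)$ is klt at the origin is open. By Theorem \ref{t:known}(4), the function $s\mapsto\theta(Z_s,\Delta_c)$ attains its maximum on a dense open set $T_c$. Choose a point of $\bigcap_cT_c$, and let $Z$ be the fiber over it. By \eqref{e:dual} and Proposition \ref{p:upper},
\begin{equation}\label{e:above}
\theta(X_i)\leq L(Z_i)\leq L(Z)\qquad\text{for all }i.
\end{equation}
On the other hand, fix $c\in B\cap\QQ^m$ and $K\geq\max_j d_j$. For large $i$ we have $F_i\in T_c$, and Proposition \ref{p:lower} gives
\begin{equation}\label{e:below}
\theta(X_i)\geq\theta(Z,\Delta_c)\prod_jd_j\Bigl(1-\frac{\beta_j(c)}K\Bigr)^K.
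\end{equation}
Let $i\to\infty$, then let $K\to\infty$, and then take the supremum over $c$. By \eqref{e:dual} and \eqref{e:above}, we conclude that $\theta(X_i)\to L(Z)$.

Write $L(Z)=\alpha e^{-\beta}$ as in Proposition \ref{p:dual}. If $\beta=0$, then every $\beta_j(c^*)$ vanishes, so $c_j^*=1-1/d_j$ is rational. Taking $c=c^*$ in \eqref{e:below} gives $\theta(X_i)=L(Z)$ for all large $i$, which is case (1). If $\beta>0$, then $L(Z)$ is transcendental by the Hermite--Lindemann theorem. The numbers $\theta(X_i)$ are algebraic by Lemma \ref{l:algebraic}, so $\theta(X_i)<L(Z)$. This is case (2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{t:equations} and Theorem \ref{t:known}(2) and (3), there is an integer $D$ such that every element of $\Theta$ equals $\theta(Y)/r$ for some $Y\in\cP_D$ and some integer $r\leq1/\epsilon$.

Take a sequence of distinct elements of $\Theta$, and pass to a subsequence on which $r$ is constant. By Theorem \ref{t:degree}, a further subsequence converges from below to a number $(\alpha/r)e^{-\beta}$ with $\alpha,\beta>0$ algebraic. So the sequence is not strictly decreasing, which proves (1). If the sequence converges, its limit has the stated form, which proves (2). The elements of $\Theta$ are algebraic, so none of them is an accumulation point. This proves (3).
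\end{proof}

\begin{remark}
The same proof works if we enlarge the class of cones by their finite quasi-\'etale quotients. Such a quotient divides the density by the order of the group, which is at most $1/\epsilon$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:SE}]
The cone over $M$ is a Fano cone that is smooth away from its vertex. It is K-semistable by \cite{CS}, and its density is the volume ratio of $M$ \cite{MSY}. It is Gorenstein because $M$ is simply connected. By Theorem \ref{t:equations}, it lies in $\cP_D$.

Suppose that $(X_i)$ is a sequence of such cones with dimension tending to infinity, none of which is a complete intersection. Write $X_i=g_i^{-1}(Z_i)$ as in Lemma \ref{l:regularize}. For large $i$, the fiber $g_i^{-1}(0)$ has positive dimension, so it contains smooth points of $X_i$. By fl
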